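\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{\it Remark\/}
\newtheorem{example}{\it Example\/}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\begin{center}
{\Large\bf A shorter proof that {\rm BMO} is the intersection

\vspace{0.3cm}
of two dyadic {\rm BMO} spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\T$ be the circle and let $\delta$ have relative distance $d(\delta)>0$
from the dyadic rationals. Mei proved that
\[
\|\varphi\|_{\BMO(\T)}\le\frac4{d(\delta)}
\max\{\|\varphi\|_{\BMO_\D(\T)},\|\varphi(\cdot-\delta)\|_{\BMO_\D(\T)}\}.
\]
We derive this from a single minimal choice, with no lemma and no case
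distinction, and we treat $\T^m$ in the same way. As a complement, we show that
the best constant on $\T$ is of order $\log(1/d(\delta))$.
\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$. Giving the circle length $1$ rather than $2\pi$ affects none of
the norms below. For $\varphi\in L^1(\T)$ and an interval $I\subset\T$ of
positive length, write $\varphi_I$ for the mean of $\varphi$ on $I$, and put
\[
\|\varphi\|_{\BMO(\T)}=\sup_I\frac1{|I|}\int_I|\varphi-\varphi_I|.
\]
The dyadic norm $\|\varphi\|_{\BMO_\D(\T)}$ is the same supremum taken over
\[
\D=\{(k2^{-n},(k+1)2^{-n}]:\ n\ge0,\ 0\le k<2^n\}.
\]

Garnett and Jones \cite{GJ} recovered BMO from dyadic BMO by averaging over
translations. Mei \cite{M} showed that BMO is the intersection of two translates
of dyadic BMO, and he credits Garnett with the result for three. His proof rests
on a covering proposition which generalizes the one-third trick (see \cite{LPW}
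for the history). That proposition was extended in \cite{C,AHJOW} by his method.
Li, Pipher and Ward \cite{LPW} gave a second proof of the theorem, which combines
the proposition with Carleson measures.

These covering arguments first compute a dyadic scale from $|I|$ and
$d(\delta)$, and then check that one of the grids covers $I$ at that scale. In
this note we take the shortest interval of either grid that contains $I$. There
is then no covering to check, and minimality bounds the length in one line.
Remark 1 compares the two arguments.

\section{The Main Result}

For $\delta\in\R$ put, as in \cite{M},
$d(\delta)=\inf\{2^n|\delta-k2^{-n}|:n\ge0,\ k\in\Z\}$. In other words,
$d(\delta)$ is the largest number such that
\begin{equation}\label{d}
|\delta-k\ell|\ge d(\delta)\,\ell
\qquad\text{for all }k\in\Z\text{ and }\ell=1,\tfrac12,\tfrac14,\dots
\end{equation}
We call the intervals $D$ and $D-\delta$, with $D\in\D$, \emph{cells}. The
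supremum of the mean oscillations of $\varphi$ over all cells is
\[
M=M(\varphi)=\max\{\|\varphi\|_{\BMO_\D(\T)},
\|\varphi(\cdot-\delta)\|_{\BMO_\D(\T)}\}.
\]

\begin{theorem}[Mei]\label{main}
If $d(\delta)>0$, then every $\varphi\in L^1(\T)$ satisfies
\[
\|\varphi\|_{\BMO(\T)}\le\frac4{d(\delta)}\,M(\varphi).
\]
\end{theorem}

\noindent\textbf{Proof}
Given an interval $I$, let $Q$ be a shortest cell containing it ($\T$ itself is
a cell), and put $\ell=|Q|/2$. No cell of length $\ell$ contains $I$, so $I$,
lifted to $\R$, contains an endpoint $j\ell$ and an endpoint $k\ell-\delta$.
Thus $|I|\ge d(\delta)\ell$ by (\ref{d}). Since
$|I|\,|\varphi_I-\varphi_Q|\le\int_I|\varphi-\varphi_Q|$, we get
\[
\int_I|\varphi-\varphi_I|\le2\int_Q|\varphi-\varphi_Q|
\le4\ell M\le\frac{4M}{d(\delta)}\,|I|. \tag*{$\square$}
\]

Cells are intervals, so $M(\varphi)\le\|\varphi\|_{\BMO(\T)}$. This gives the
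following.

\begin{corollary}
If $d(\delta)>0$, then $\BMO(\T)$ is the intersection of $\BMO_\D(\T)$ with its
translate by $\delta$, and the norms are equivalent.
\end{corollary}

The direction of the translation does not matter, because
$d(-\delta)=d(\delta)$.

\begin{example}
No power of $2$ is a multiple of $3$, so $d(1/3)=1/3$. For $\delta=1/3$ the
constant is therefore $12$.
\end{example}

\begin{remark}
The proof in \cite{M} is already short, and the use of (\ref{d}) to keep the
endpoints of the two grids apart is Mei's idea. His argument treats the case
$|I|\ge d(\delta)$ separately. Otherwise it selects $n$ with
$d(\delta)2^{-n-1}\le|I|<d(\delta)2^{-n}$, bounds all gaps in the union of the
two sets of endpoints, counts the points of this union in $I$, and distinguishes
which grid is missed. Above, one minimal choice and the distance between one
pair of points replace these steps, and they yield his covering bound
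$|Q|\le2|I|/d(\delta)$ without loss. Passing to the smallest dyadic interval
around a set is a familiar device, which underlies the dyadic metric. Here it is
applied to both grids at once. The final comparison of oscillations is the
standard one, also used in \cite{M}.
\end{remark}

\begin{remark}
The proof holds verbatim for functions with values in a Banach space. For real
$\varphi$ the constant can be halved, by the well-known identity (see \cite{K})
\[
\int_I|\varphi-\varphi_I|=2\int_I(\varphi-\varphi_I)_+ ,
\]
which expresses that $\varphi-\varphi_I$ has mean zero on $I$. Indeed, replacing
$\varphi$ by $-\varphi$ if needed, we may assume $\varphi_I\ge\varphi_Q$. The
right side is then at most
$2\int_Q(\varphi-\varphi_Q)_+=\int_Q|\varphi-\varphi_Q|$.
\end{remark}

The next statement is a complement and is used nowhere else. Let
$C(\delta)\in[1,\infty]$ be the least constant such that
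$\|\varphi\|_{\BMO(\T)}\le C(\delta)M(\varphi)$ for all nonconstant $\varphi$.
For the upper bound we use the usual splitting into two dyadic pieces and a step
function (compare \cite{AST}). For the lower bound we truncate the classical
example $\operatorname{sgn}(x)\log|x|$.

\begin{proposition}
There is an absolute constant $c>0$ such that
\[
c\log\frac1{d(\delta)}\le C(\delta)\le9+\log_2\frac1{d(\delta)} .
\]
In particular $C(\delta)=\infty$ when $d(\delta)=0$.
\end{proposition}

\noindent\textbf{Proof}
For the upper bound, let $d(\delta)>0$ and take $I$ and $Q$ as above. Let
$N\ge0$ be the largest integer with $2^{-N}|Q|\ge|I|$, so that
$N\le1+\log_2(1/d(\delta))$. Bisecting $Q$ through $N$ generations gives cells
of length less than $2|I|$, and two of them, $A$ and $B$ (possibly equal), cover
$I$. The means of $\varphi$ on the two halves of a cell differ from its mean on
the cell by opposite amounts, hence by at most $M$. Therefore
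$|\varphi_A-\varphi_B|\le2NM$. Let $g=\varphi_A$ on $A$ and $g=\varphi_B$ on $B$.
The mean oscillation of $g$ on $I$ is at most
$\frac12|\varphi_A-\varphi_B|\le NM$, and that of $\varphi-g$ is at most
$\frac2{|I|}\int_{A\cup B}|\varphi-g|\le8M$. Hence $C(\delta)\le
9+\log_2(1/d(\delta))$.

For the lower bound we may assume $d(\delta)<1/4$, since $C(\delta)\ge1$. Take
any $L>0$ with $4d(\delta)<e^{-2L}$. There are $\ell=2^{-n}\le1$ and an endpoint
$b=k\ell-\delta$ such that $|b|<re^{-2L}$, where $r=\ell/4$. Put $\rho=re^{-L}$
and
\[
u(x)=\bigl(L-\bigl|\log(|x|/\rho)\bigr|\bigr)_+,\qquad x\in\R .
\]
Then $u$ vanishes unless $|b|<|x|<r$, and
$\int u\le\int_{-r}^r\log(r/|x|)\,dx=2r$. Also, $u$ is a $1$-Lipschitz function
of $\log|x|$, which belongs to $\BMO(\R)$ \cite{JN}. So
$\|u\|_{\BMO(\R)}\le K$ for an absolute constant $K$, and we may take $K\ge4$.

Define $\varphi(x)=u(x)\operatorname{sgn}x$ for $|x|\le1/2$. On a cell longer
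than $r$, the mean oscillation of $\varphi$ is at most $\frac2r\int u\le4$. A
cell of length at most $r$ either misses $[-r,r]$, or lies in $[-1/2,1/2]$ on one
side of $0$ or on one side of $b$. On such a cell $\varphi$ coincides with $0$,
$u$ or $-u$. Thus $M(\varphi)\le K$. On the other hand $\varphi$ has mean zero on
$(-\rho,\rho)$, so
\[
\|\varphi\|_{\BMO(\T)}\ge
\frac1\rho\int_0^\rho\Bigl(L-\log\frac\rho x\Bigr)dx=L-1 .
\]
Hence $C(\delta)\ge\max\{1,(L-1)/K\}$. Letting $L$ increase to
$\frac12\log\frac1{4d(\delta)}$ finishes the proof. \hfill$\square$

\medskip
The minimal choice also gives Mei's theorem on $\T^m$. There the two norms are
defined with cubes parallel to the axes and with dyadic cubes, respectively.
Write $\mathbf 1=(1,\dots,1)$.

\begin{theorem}[Mei]\label{torus}
Suppose that $\delta_0,\dots,\delta_m$ satisfy
$d:=\min_{i\ne j}d(\delta_i-\delta_j)>0$. Then every $\varphi\in L^1(\T^m)$
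satisfies
\[
\|\varphi\|_{\BMO(\T^m)}\le2\Bigl(\frac2d\Bigr)^m
\max_{0\le i\le m}\|\varphi(\cdot-\delta_i\mathbf 1)\|_{\BMO_\D(\T^m)} .
\]
\end{theorem}

\noindent\textbf{Proof}
Call the maximum $M$. The cells are now the cubes $D-\delta_i\mathbf 1$ with $D$
dyadic. Given a cube $J=J_1\times\dots\times J_m$ of side $s$, let $Q$ be a
smallest cell containing it, of side $2\ell$. By minimality, each of the $m+1$
sets $\ell\Z-\delta_i$ meets one of the $m$ intervals $J_1,\dots,J_m$. Two of
them meet the same interval, so $s\ge d\ell$ by (\ref{d}). Therefore
\[
\int_J|\varphi-\varphi_J|\le2\int_Q|\varphi-\varphi_Q|
\le2(2\ell)^mM\le2(2/d)^mM\,|J|. \tag*{$\square$}
\]

\begin{remark}
On $\R^m$, take the $m$-th powers of $m+1$ dyadic grids of $\R$, and assume that
endpoints from different grids are at least $d\ell$ apart at every scale
$\ell=2^{-n}$, $n\in\Z$. The last proof shows that $s\ge d\ell$ whenever no cell
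of side $\ell$ contains $J$. So some cell contains $J$, and the inequality of
Theorem \ref{torus} follows for these grids as before. Conde \cite{C} observed
that the grids of \cite[Remark 7]{M} do not give a covering when $m>1$, and he
constructed suitable ones. For an odd $p>m$, his $i$-th grid has endpoints
$2^{-n}(\Z+a_{i,n}/p)$, where $a_{i,n}\equiv2^ni\pmod p$. These grids satisfy our
assumption with $d=1/p$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AST} W. Abu-Shammala, J.-L. Shiu, A. Torchinsky, Characterizations of
the Hardy space $H^1$ and BMO, arXiv:math/0510280.

\bibitem{AHJOW} T. C. Anderson, B. Hu, L. Jiang, C. Olson, Z. Wei, On the
translates of general dyadic systems on $\R$, arXiv:1809.01075.

\bibitem{C} J. M. Conde, A note on dyadic coverings and nondoubling
Calder\'on--Zygmund theory, arXiv:1201.3513.

\bibitem{GJ} J. B. Garnett, P. W. Jones, BMO from dyadic BMO, Pacific J. Math.
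99 (1982) 351--371.

\bibitem{JN} F. John, L. Nirenberg, On functions of bounded mean oscillation,
Comm. Pure Appl. Math. 14 (1961) 415--426.

\bibitem{K} A. Korenovskii, Mean Oscillations and Equimeasurable Rearrangements
of Functions, Springer, 2007.

\bibitem{LPW} J. Li, J. Pipher, L. A. Ward, One-parameter and multiparameter
function classes are intersections of finitely many dyadic classes,
arXiv:1204.6559.

\bibitem{M} T. Mei, BMO is the intersection of two translates of dyadic BMO,
C. R. Acad. Sci. Paris, Ser. I 336 (2003) 1003--1006.

\end{thebibliography}

\end{document}
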